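\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newcommand{\R}{\mathfrak{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bdr}{B_{\mathrm{dR}}}
\newcommand{\ddr}{D_{\mathrm{dR}}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmn}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{De Rham Periods at Thickened Points of $p$-adic Families}
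\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the de Rham periods of a $p$-adic family of Galois representations along the locus where their number jumps. Given a dense set of specializations with $n$ periods in a bounded range of weights, we bound from below the periods of every Artinian specialization. Over a regular base the expected bound, $n$ periods per unit of length, holds with no condition on the weights. Over an arbitrary base, a jump from $n$ to $n+r$ leaves at least $(n+r)/(r+1)^2$ periods per unit of length. For $r=1$ we find the optimal constant, which is $26/35$ if $n=1$ and $(n+1)^2/(2n+3)$ if $n\ge2$. We also give a criterion for the periods to interpolate with coefficients in all of $\bdr$, and show that it can fail. These results strengthen the interpolation theorem of Shah.
\end{abstract}

\maketitle

\section{Introduction}

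\subsection{Motivation}\label{subsec:motivation}

Let $K$ be a finite extension of $\Qp$. Many representations of $G_K$ are known only as members of a $p$-adic family, and their de Rham periods must be obtained from other members by interpolation. Arguments with tangent spaces or deformation rings need these periods on infinitesimal neighborhoods as well as at points. We ask how many periods survive there.

All Banach algebras below are commutative and Noetherian. Let $\R$ be a Banach $K$-algebra and $\M$ a free $\R$-module of rank $d$ with a continuous $\R$-linear action of $G_K$. Put $B_k=\bdr^+/t^k\bdr^+$, and for a Banach $\R$-algebra $\R'$ put
\[H^i_k(\R')=H^i\bigl(G_K,B_k\ho_K(\M\otimes_\R\R')\bigr).\]
A \emph{thickened point} is a continuous $K$-algebra map from $\R$ to a local algebra of finite dimension over $K$. Statements with tensor products over $\Qp$ are recovered by replacing a $\Qp$-algebra $\R$ with $K\otimes_{\Qp}\R$.

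Let $P(T)\in\R[T]$ be the Sen polynomial of $\M$. Suppose for the moment that
\begin{equation}\label{eqn:factor}
P(T)=Q(T)\prod_{j=1}^n(T+w_j)\quad\text{with } w_j\in\{0,\dots,k-1\},
\end{equation}
and write $Q_\ell=\prod_{j=0}^{\ell-1}Q(-j)$. Shah \cite[Main Theorem 1]{shah} assumes that $\R$ is affinoid and has thickened points $\R\to\R_s$ such that
\begin{enumerate}[(i)]
\item $\dim_KH^0_k(\R_s)=n\dim_K\R_s$;
\item $Q_k$ is a unit in each $\R_s$;
\item $\R\to\prod_s\R_s$ is injective, and the maximal ideals of the $\R_s$ have bounded nilpotency index.
\end{enumerate}
He proves that $H^0_k(\R)$ and $H^1_k(\R)$ become finite flat of rank $n$ when $Q_k$ is inverted, and that they commute with base change up to a power of $Q_k$. For a thickened point $\R\to\R'$ he obtains
\begin{equation}\label{eqn:expected}
\dim_KH^0\bigl(G_K,\bdr\otimes_K(\M\otimes_\R\R')\bigr)\ge n\dim_K\R',
\end{equation}
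provided that $\R'$ is a field or $Q_k$ is a unit in $\R'$. His flatness theorem for the whole ring $\bdr$ requires every $Q(j)$, $j\in\Z$, to be a unit.

These conditions exclude the neighborhoods of points at which a varying weight takes certain integer values, such as the weight one points of the eigencurve. This paper treats those neighborhoods.

\subsection{Related work}

Shah's theorem builds on Sen's theory in families \cite{sen,sen2}. It extends results of Kisin \cite{kisin} for one fixed weight and of Berger and Colmez \cite{bc} for families in which all weights are fixed. Bellovin \cite{bell}, using Pottharst's base change theorems \cite{pottharst}, stratifies a possibly non-reduced base so that the bounded periods are free of constant rank at the thickened points of each stratum. Shah \cite[Main Theorem 2]{shah} has a similar result for reduced bases. Main Theorem \ref{thm:interp} below refines this circle of ideas and serves as our foundation.

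Bella\"iche and Chenevier \cite[\S3.3]{bch} treat thickened points for one crystalline period, under a multiplicity one assumption at the closed point. Thus these results concern thickened points at which the number of periods does not jump. We know of no earlier counterpart of \eqref{eqn:expected} for an arbitrary thickened point at which it does.

On the algebraic side, it is implicit in the example of Dutta, Hochster, and McLaughlin \cite{dhm} that tensoring with a rank one module over the three-dimensional node can decrease length. We will need the exact extent of this effect.

\subsection{Statement and discussion of main results}

Fix positive integers $n$ and $k$. We first remove hypothesis (ii), the boundedness in (iii), and the factorization \eqref{eqn:factor}. We write $\Fitt_j$ for the $j$th Fitting ideal.

\begin{thmn}\label{thm:interp}
Suppose that $\R\to\R_s$ are thickened points, that $\R\to\prod_s\R_s$ is injective, and that each $H^0_k(\R_s)$ contains a free $\R_s$-module of rank $n$. Then
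\begin{equation}\label{eqn:star}\tag{$*$}
\Fitt_{n-1}H^1_k(\R)=0.
\end{equation}
Whenever \eqref{eqn:star} holds, the ideal $J=\Fitt_nH^1_k(\R)$ has the following properties.
\begin{enumerate}[{\normalfont (a)}]
\item The modules $H^0_k(\R)$ and $H^1_k(\R)$ are locally free of rank $n$ on the complement of $V(J)$. No larger open set has this property.
\item For a Banach $\R$-algebra $\R'$, the map $H^i_k(\R)\otimes_\R\R'\to H^i_k(\R')$ is bijective if $i=1$. If $i=0$, its kernel and cokernel are killed by $J$.
\item If \eqref{eqn:factor} holds, then $Q_k\in J$.
\end{enumerate}
\end{thmn}

Shah's hypotheses imply these (Remark \ref{remark:compare}), so the power of $Q_k$ in his theorem can be taken to be the first. Our principal result is the following.

\begin{thmn}\label{thm:thick}
Assume \eqref{eqn:star}. Let $\R\to\R'$ be any thickened point, let $E$ be its residue field, and define its \emph{jump} $r$ by $\dim_EH^0_k(E)=n+r$. Then $r\ge0$, and for $B\in\{B_k,\bdr^+,\bdr\}$ and $i\in\{0,1\}$ we have
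\begin{equation}\label{eqn:bound}
\dim_KH^i\bigl(G_K,B\otimes_K(\M\otimes_\R\R')\bigr)\ge c\,\dim_K\R'
\end{equation}
with the following values of $c$.
\begin{enumerate}[{\normalfont (a)}]
\item If $r=0$, or if $\R\to\R'$ factors through a regular local ring, $c=n$.
\item If $r=1$, then $c=26/35$ for $n=1$ and $c=(n+1)^2/(2n+3)$ for $n\ge2$.
\item If the maximal ideal of $\R'$ is principal, $c=(n+r)/(r+1)$.
\item In all cases, $c=(n+r)/(r+1)^2$.
\end{enumerate}
None of the constants in {\normalfont (a)--(c)} can be increased, even for families over reduced affinoids satisfying \eqref{eqn:factor} and {\normalfont (i)--(iii)}. For every $n\ge1$ and $r\ge1$, some such family has a thickened point of jump $r$ at which \eqref{eqn:expected} is false.
\end{thmn}

By (a), the inequality \eqref{eqn:expected} holds at every thickened point of a smooth base. The integer $n+r$ is at most the number of Sen weights of the closed point in $\{0,\dots,k-1\}$. So $n+r\le d$, and $r=0$ when $Q_k$ is a unit in $\R'$.

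To illustrate the theorem, take Kisin's setting of a family with a Sen weight equal to $0$. Then \eqref{eqn:star} is automatic for $n=k=1$, since $\Fitt_0H^1_1(\R)=(P(0))$. Every thickened point therefore has at least $\frac1d\dim_K\R'$ independent de Rham periods. In rank two it has at least $\frac{26}{35}\dim_K\R'$, and this is optimal. The theorem also applies at all thickened points of Shah's closed subvarieties $\mathfrak S_{\mathbf D}$, whereas \cite[Main Theorem 2]{shah} treats those of the locally closed strata.

For $r\ge2$ we do not determine the best constant valid for all $\R'$. It lies between the constants in (d) and (c), which differ by the factor $r+1$.

Finally we consider $\ddr(\M)=H^0(G_K,\bdr\ho_K\M)$, where $\bdr\ho_K\M=(\varprojlim_\ell B_\ell\ho_K\M)[1/t]$. The divisors $Q(-\ell)=0$ no longer have to be empty.

\begin{thmn}\label{thm:unbounded}
Assume \eqref{eqn:star} and \eqref{eqn:factor}. Suppose that $\R$ is an affinoid domain, that $Q(j)\ne0$ for all $j\in\Z$, and that $\R/(Q_\ell)$ is reduced for all $\ell$. Then $\ddr(\M)$ is finite and torsion-free of rank at most $n$, and the following are equivalent.
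\begin{enumerate}[{\normalfont (a)}]
\item The rank of $\ddr(\M)$ is $n$.
\item We have $\ddr(\M)=H^0_\ell(\R)$ for all large $\ell$.
\item For all large $\ell$, every maximal ideal $\mathfrak m$ containing $Q(-\ell)$ satisfies $\dim_{\R/\mathfrak m}H^0_{\ell+1}(\R/\mathfrak m)>n$.
\end{enumerate}
For $K=\Qp$ and $n=1$, there is a rank two family over the closed unit disc that satisfies these hypotheses, has Zariski dense de Rham points, and has $\ddr(\M)=0$.
\end{thmn}

The example shows that $\ddr$ need not commute with flat base change; see Remark \ref{remark:flat}.

\subsection{Method of proof}

Sen theory expresses $H^0_k$ and $H^1_k$ as the kernel and cokernel of one square matrix. At a thickened point of jump $r$, this reduces to a matrix of size $n+r$ whose minors of size $r+1$ vanish. Every such matrix occurs. The problem is thus to bound the kernel of a matrix with vanishing minors over an Artinian ring.

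For $r=1$ we use two mutually dual filtrations. Macaulay's growth estimate gives linear inequalities among the dimensions of their graded pieces, and a suitable combination of these is sharp. For general $r$ we apply Schur functors to the matrix, adding one box at a time. The resulting bound is governed by the time at which a random word first has a decreasing subsequence of length $r+1$.

\section{Interpolating bounded periods and 1-cocycles}

We construct the matrix that computes bounded periods and deduce Main Theorem \ref{thm:interp}.

\subsection{Commutative algebra}

Write $I_\rho(A)$ for the ideal generated by the minors of size $\rho$ of a matrix $A$, with $I_0(A)=(1)$. If $A$ is square of size $m$, then $\Fitt_j(\coker A)=I_{m-j}(A)$. Fitting ideals commute with base change.

\begin{lem}\label{lem:inverse}
Let $A$ be a square matrix of size $m$ over a commutative ring $R$, with $I_{\rho+1}(A)=0$. Then $\ker A$ and $\coker A$ are locally free of rank $m-\rho$ outside $V(I_\rho(A))$. For every $R$-algebra $R'$, the ideal $I_\rho(A)$ kills the kernel and cokernel of $(\ker A)\otimes_RR'\to\ker(A\otimes_RR')$.
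\end{lem}

\begin{proof}
Let $f$ be a minor of size $\rho$. After permuting rows and columns, write $A=\left(\begin{smallmatrix}A_1&A_2\\A_3&A_4\end{smallmatrix}\right)$ with $f=\det A_1$. The entries of $fA_4-A_3\adj(A_1)A_2$ are minors of size $\rho+1$, so they vanish. Hence $A$ is equivalent to $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ over $R_f$, which gives the first claim.

With $G=\left(\begin{smallmatrix}\adj A_1&0\\0&0\end{smallmatrix}\right)$ we have $AGA=fA$. So $\pi=f-GA$ defines a map $R^m\to\ker A$. If $\iota$ is the inclusion of $\ker A$, then $\pi\iota=f$, and $\iota\pi\otimes R'$ acts as $f$ on $\ker(A\otimes R')$. These two identities give the second claim.
\end{proof}

\subsection{Some results of Sen and Kisin}

Let $\chi$ be the cyclotomic character. For a finite Galois extension $L/K$ containing $\mu_{2p}$, put $H_L=\ker\chi|_{G_L}$, $\Gamma_L=G_L/H_L\cong\Z_p$, and $\R_L=L\otimes_K\R$. To \emph{enlarge} $L$ means to replace it by $L(\mu_{p^s})$ for large $s$ and to extend scalars accordingly. This does not change $H_L$.

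\begin{prop}[{\cite{sen,sen2}, \cite[\S2]{kisin}, \cite[\S2.2]{shah}}]\label{prop:sen}
The following hold.
\begin{enumerate}[{\normalfont (a)}]
\item For some $L$, the $\Cp\ho_K\R$-module $\Cp\ho_K\M$ has an $H_L$-fixed basis whose $\R_L$-span $\E_1$ is $\Gamma_L$-stable. For $\gamma\ne1$ near $1$, the operator $\phi=\log\gamma/\log\chi(\gamma)$ on $\E_1$ has characteristic polynomial $P(T)\in\R[T]$.
\item Let $\mathfrak F$ be a finite free $\R_L$-module with a continuous linear action of $\Gamma_L$. After enlarging $L$, the maps
\[H^i(\Gamma_L,\mathfrak F\otimes_\R\R')\to H^i\bigl(G_L,\Cp\ho_L(\mathfrak F\otimes_\R\R')\bigr)\]
are bijective for $i\in\{0,1\}$ and all Banach $\R$-algebras $\R'$. The groups on the left are the kernel and cokernel of $\gamma-1$, for $\gamma$ a topological generator of $\Gamma_L$.
\end{enumerate}
\end{prop}

The module constructed next is a truncation of the module $D^+_{\mathrm{dif}}$ of \cite{fontaine,bc}. We include the argument to have the precise form we need.

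\begin{prop}\label{prop:matrix}
For some $L$ there is a block triangular matrix $\nabla$ of size $dk$ over $\R_L$, with diagonal blocks $\phi,\phi+1,\dots,\phi+k-1$, and there are isomorphisms
\[L\otimes_KH^0_k(\R')\cong\ker(\nabla\otimes_\R\R'),\qquad L\otimes_KH^1_k(\R')\cong\coker(\nabla\otimes_\R\R')\]
of $\R'_L$-modules, functorial in the Banach $\R$-algebra $\R'$.
\end{prop}

\begin{proof}
Enlarge $L$ so that Proposition \ref{prop:sen}.(b) applies to $\E_1(j)$ and $\End(\E_1)(j)$ for $0\le j<k$, and so that a generator $\gamma$ acts on $\E_1$ by a matrix close to $1$. We show by induction on $j\le k$ that $B_j\ho_K\M$ has a basis, lifting that of $\E_1$, whose cocycle $U$ factors through $\Gamma_L$ and takes values in $\mathrm{GL}_d(\R_L[t]/t^j)$.

Given such a basis for some $j<k$, lift $U_\gamma$ to $\R_L[t]/t^{j+1}$. The resulting semilinear automorphism is topologically unipotent, since it is so on the $t$-adic graded pieces. It therefore generates a continuous semilinear action of $\Gamma_L$, whose cocycle $U'$ lifts $U$. An arbitrary lift of the basis to $B_{j+1}\ho_K\M$ has cocycle $(1+z_g)U'_g$, where $z$ is a continuous $1$-cocycle of $G_L$ with values in $\Cp\ho_L\End(\E_1)(j)$. Changing the lift changes $z$ by an arbitrary coboundary. By Proposition \ref{prop:sen}.(b), we may arrange that $z$ is a cocycle of $\Gamma_L$ with values in $\End(\E_1)(j)$. This completes the induction.

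Let $\E$ be the $\R_L[t]/t^k$-span of the basis obtained for $j=k$. It is free of rank $dk$ over $\R_L$, with graded pieces $\E_1(j)$. Enlarge $L$ again so that $\gamma$ is close to $1$ on $\E$, and set $\nabla=\log\gamma/\log\chi(\gamma)$. Then $\nabla$ and $\gamma-1$ differ by an automorphism commuting with both. Proposition \ref{prop:sen}.(b) and the five lemma identify the kernel and cokernel of $\nabla\otimes_\R\R'$ with the $G_L$-cohomology of $B_k\ho_K(\M\otimes_\R\R')$ in degrees $0$ and $1$. The group $\operatorname{Gal}(L/K)$ acts $L$-semilinearly on this cohomology, with invariants $H^i_k(\R')$. Galois descent finishes the proof.
\end{proof}

In particular, $H^0_k(\R)$ and $H^1_k(\R)$ are finite $\R$-modules. Applied to $\M(j)$ with $k=1$, the proposition shows that $\phi+j$ computes the cohomology of $\Cp(j)\ho_K\M$, for any $j\in\Z$. The snake lemma gives exact sequences
\begin{equation}\label{eqn:six}
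\begin{split}
0&\to H^0(G_K,\Cp(\ell)\ho_K\M)\to H^0_{\ell+1}(\R)\to H^0_\ell(\R)\\
&\to H^1(G_K,\Cp(\ell)\ho_K\M)\to H^1_{\ell+1}(\R)\to H^1_\ell(\R)\to0.
\end{split}
\end{equation}

\subsection{Bounded de Rham periods}

\begin{proof}[Proof of Main Theorem \ref{thm:interp}]
Put $\rho=dk-n$. Over a local factor $R$ of $L\otimes_K\R_s$, the kernel of $\nabla$ contains a free module of rank $n$. Multiplying by a nonzero element of the socle of $R$ shows that a basis of this module remains independent modulo the maximal ideal. So the module is a direct summand of $R^{dk}$, and $\nabla$ factors through a free module of rank $\rho$. Thus $I_{\rho+1}(\nabla)$ vanishes in $R$. Since $\R_L$ embeds in the product of these rings, $I_{\rho+1}(\nabla)=0$. This gives \eqref{eqn:star}, because $\R\to\R_L$ is faithfully flat.

Now assume only \eqref{eqn:star}. Then $I_{\rho+1}(\nabla)=0$ and $I_\rho(\nabla)=J\R_L$. Local freeness in (a) and the case $i=0$ of (b) follow from Lemma \ref{lem:inverse} by descent. If $H^1_k(\R)$ is free of rank $n$ at a prime, then $J$ is the unit ideal there, which completes (a). The case $i=1$ of (b) holds because cokernels commute with base change.

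For (c), the characteristic polynomial of $\nabla$ is $\prod_{j=0}^{k-1}P(T-j)$. By \eqref{eqn:factor} it is divisible by $T^n$, and the coefficient of $T^n$ is a nonzero integer times $Q_k$. Up to sign, this coefficient is the sum of the principal minors of size $\rho$. Hence $Q_k\in J\R_L\cap\R=J$.
\end{proof}

\begin{remark}\label{remark:compare}
Assume \eqref{eqn:factor} and conditions (i) and (ii) of Section \ref{subsec:motivation}. The last calculation shows that the generalized kernel of $\nabla$ over $L\otimes_K\R_s$ is a projective module of rank $n$. By (i) it equals the kernel. So $H^0_k(\R_s)$ is free of rank $n$, as Main Theorem \ref{thm:interp} requires.
\end{remark}

\section{Specialization to thickened points}

In Sections \ref{subsec:rankone} and \ref{subsec:anyrank}, $R$ is a commutative local algebra of finite dimension over a field $F$ of characteristic $0$, and $N$ is a nonzero finite $R$-module. Dimensions are taken over $F$. For a square matrix $A$ of size $m$ over $R$, put
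\[\kappa(A,N)=\frac{\dim\ker(A:N^m\to N^m)}{\dim N}.\]
We bound this quantity, apply the bounds to periods, and then show that they are optimal.

\subsection{Matrices of rank one}\label{subsec:rankone}

Let $U_i$ be the space of forms of degree $i$ in $x_1,\dots,x_m$ over $F$, and put $g_i=(m+i)/(i+1)$. We use a weak form of Macaulay's estimate \cite{macaulay}.

\begin{lem}\label{lem:macaulay}
Let $W$ be a finite-dimensional vector space and $Z\subseteq U_i\otimes W$ a subspace. The subspace $U_1Z\subseteq U_{i+1}\otimes W$ satisfies $\codim U_1Z\le g_i\codim Z$.
\end{lem}

\begin{proof}
Fix a basis of $W$, and order the monomials $x^\nu w$ compatibly with multiplication by the variables. Call a monomial of degree $i$, or $i+1$, standard if it is not the leading monomial of an element of $Z$, or of $U_1Z$ respectively. The two codimensions count the standard monomials. If $x^\nu w$ is standard of degree $i+1$ and $\nu_u>0$, then $x^\nu w/x_u$ is standard. Give this pair of monomials the weight $\nu_u$. A standard monomial of degree $i+1$ lies in pairs of total weight $i+1$. One of degree $i$ lies in pairs of total weight at most $m+i$. Summing the weights proves the lemma.
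\end{proof}

\begin{thm}\label{thm:rankone}
Let $A$ be square of size $m\ge2$, with entries in the maximal ideal of $R$ and $I_2(A)=0$. Then $\kappa(A,N)\ge26/35$ if $m=2$, and $\kappa(A,N)\ge m^2/(2m+1)$ if $m\ge3$.
\end{thm}

\begin{proof}
Let $Y=AN^m$. We must show that $\dim Y\le\sigma\dim N$, where $\sigma=44/35$ if $m=2$ and $\sigma=m(m+1)/(2m+1)$ if $m\ge3$.

Write $A=(a_{vu})$ and $\fa=I_1(A)$, a nilpotent ideal. For a finite $R$-module $W$, put
\[F^iW=\fa^iW,\qquad G_jW=\{w\in W:\fa^{j+1}w=0\},\]
so that $G_{-1}W=0$. For $i,j\ge0$, let $h_{ij}(W)$ be the dimension of
\[(F^iW\cap G_jW)/(F^{i+1}W\cap G_jW+F^iW\cap G_{j-1}W).\]
These numbers add up to $\dim W$, and
\[\sum_{j'\ge j}h_{ij'}(W)=\dim\,(F^iW+G_{j-1}W)/(F^{i+1}W+G_{j-1}W).\]
The linear dual $W^*$ has $F^iW^*=(G_{i-1}W)^\perp$ and $G_jW^*=(F^{j+1}W)^\perp$. Hence $h_{ij}(W^*)=h_{ji}(W)$.

We claim that for all $i,j\ge0$,
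\begin{equation}\label{eqn:growth}
\sum_{j'\ge j}h_{ij'}(Y)\le g_i\sum_{j'\ge j+1}h_{ij'}(N).
\end{equation}
Since $I_2(A)=0$, a product $a_{v_1u_1}\cdots a_{v_iu_i}$ depends only on the monomials $x_{u_1}\cdots x_{u_i}$ and $y_{v_1}\cdots y_{v_i}$. Writing $V_i$ for the forms of degree $i$ in $y_1,\dots,y_m$, we obtain bilinear maps $[\,\cdot\,,\cdot\,]:U_i\times V_i\to R$. Define
\begin{align*}
\pi_0&:U_i\otimes V_i\otimes N\to N,&f\otimes f'\otimes z&\mapsto[f,f']z,\\
\pi_1&:U_{i+1}\otimes V_i\otimes N\to N^m,&f\otimes f'\otimes z&\mapsto([f,f'y_v]z)_v.
\end{align*}
Let $A_u:N\to Y$ be given by the $u$th column of $A$. Then $\pi_1(x_u\omega)=A_u\pi_0(\omega)$. The image of $\pi_0$ is $F^iN$, so the image of $\pi_1$ is $F^iY$. Each $A_u$ carries $N'=F^{i+1}N+G_jN$ into $Y'=F^{i+1}Y+G_{j-1}Y$. Thus $Z=\pi_0^{-1}(N')$ satisfies $U_1Z\subseteq\pi_1^{-1}(Y')$. The two sums in \eqref{eqn:growth} are the codimensions of $\pi_1^{-1}(Y')$ and $Z$, so Lemma \ref{lem:macaulay} proves the claim.

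Let $\frac12\ge\theta_0\ge\theta_1\ge\dots\ge0$. Put $\alpha(i,j)=\frac12+\theta_i-\theta_j$ for $i,j\ge0$, and $\alpha(i,-1)=0$. Multiply \eqref{eqn:growth} by $\alpha(i,j)-\alpha(i,j-1)\ge0$ and sum over $i$ and $j$. This gives
\[\sum_{i,j}\alpha(i,j)h_{ij}(Y)\le\sum_{i,j}g_i\,\alpha(i,j-1)h_{ij}(N).\]
The transpose of $A$, acting on $(N^*)^m$, has image isomorphic to $Y^*$. The same inequality for it reads
\[\sum_{i,j}\alpha(j,i)h_{ij}(Y)\le\sum_{i,j}g_j\,\alpha(j,i-1)h_{ij}(N).\]
Since $\alpha(i,j)+\alpha(j,i)=1$, adding these yields
\[\dim Y\le\sum_{i,j}\beta(i,j)h_{ij}(N),\qquad\beta(i,j)=g_i\,\alpha(i,j-1)+g_j\,\alpha(j,i-1).\]
It remains to choose the $\theta_i$ so that the symmetric function $\beta$ is at most $\sigma$. Note that $\beta(0,0)=0$ and that $g_j$ decreases with $j$.

If $m=2$, take $\theta_0=9/70$, $\theta_1=2/70$, and $\theta_i=0$ for $i\ge2$. Then $\beta(i,j)$ is nonincreasing in $j$ for $j\ge3$, so it suffices to check $i\le j\le3$:
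\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
(i,j)&(0,1)&(0,2)&(0,3)&(1,1)&(1,2)&(1,3)&(2,2)&(2,3)&(3,3)\\\hline
70\beta(i,j)&70&84&88&84&87\frac16&88&88&87\frac{11}{12}&87\frac12
\end{array}\]
The largest entry is $88=70\sigma$.

If $m\ge3$, take $\theta_0=1/(4m+2)$ and $\theta_i=0$ for $i\ge1$. Now it suffices to check $i\le j\le2$. We have
\begin{gather*}
\beta(0,1)=\frac m2,\qquad\beta(0,2)=\beta(1,1)=\sigma,\\
\beta(1,2)=\sigma-\frac{m-3}{12},\qquad\beta(2,2)=\sigma-\frac{m^2-2m-2}{3(2m+1)}.
\end{gather*}
All of these are at most $\sigma$.
\end{proof}

\subsection{Matrices of arbitrary rank}\label{subsec:anyrank}

Consider an infinite word whose letters are independent and uniform in $\{1,\dots,m\}$. For $1\le j\le a\le m$, let $T(j,a)$ be the expected length of its shortest initial segment containing a strictly decreasing subsequence of $j$ letters from $\{1,\dots,a\}$.

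\begin{lem}\label{lem:wait}
We have $T(j,a)\le mj^2/a$.
\end{lem}

\begin{proof}
Clearly $T(1,a)=m/a$. For $j\ge2$, put $x=a/j$ and $b=\lceil x\rceil$. Then $b\le a-j+1$, because $j(a-j+1)-a=(j-1)(a-j)\ge0$. Wait for one of the letters $a,a-1,\dots,a-b+1$, and then for $j-1$ decreasing letters smaller than it. By induction,
\[T(j,a)\le\frac mb\Bigl(1+\sum_{i=1}^b\frac{(j-1)^2}{a-i}\Bigr).\]
Since $(j-1)x=a-x$, we have
\[x\,\frac{(j-1)^2}{a-i}=j-1+\frac{(j-1)(i-x)}{a-i}.\]
The last fraction is negative for $i<b$. It is at most $b-x$ for $i=b$, since $a-b\ge j-1$. Therefore $xT(j,a)\le\frac mb\bigl(x+b(j-1)+b-x\bigr)=mj$.
\end{proof}

\begin{thm}\label{thm:anyrank}
If $A$ is square of size $m>r$ and $I_{r+1}(A)=0$, then $\kappa(A,N)\ge m/(r+1)^2$.
\end{thm}

\begin{proof}
For a partition $\lambda$ with at most $m$ rows, let $\mathbf S_\lambda$ be the corresponding irreducible polynomial representation of $\mathrm{GL}_m$ over $\mathbf Q$, and let $d_\lambda$ be its dimension. Evaluating its matrix coefficients at $A$ gives a matrix $\mathbf S_\lambda(A)$ over $R$. Put
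\[\delta(\lambda)=\kappa(\mathbf S_\lambda(A),N)/d_\lambda,\qquad\delta=\kappa(A,N)/m.\]
Then $\delta(\emptyset)=0$. If $\lambda$ has more than $r$ rows, then $\mathbf S_\lambda(A)$ is a direct summand of $\bigwedge^{r+1}A\otimes A^{\otimes(|\lambda|-r-1)}=0$, so $\delta(\lambda)=1$.

By Pieri's rule, $\mathbf S_\lambda(A)\otimes A$ is conjugate by a rational matrix to $\bigoplus_\mu\mathbf S_\mu(A)$, where $\mu$ runs over the partitions obtained by adding a box to $\lambda$. It is also the product of $\mathbf S_\lambda(A)\otimes1$ and $1\otimes A$. The dimension of the kernel is subadditive under composition, so
\begin{equation}\label{eqn:drift}
\sum_\mu\frac{d_\mu}{md_\lambda}\,\delta(\mu)\le\delta(\lambda)+\delta.
\end{equation}

Let $\lambda_0=\emptyset,\lambda_1,\dots$ be the Markov chain with transition probabilities $d_\mu/(md_\lambda)$. Let $\tau$ be the first time at which it has more than $r$ rows. We have $\Pr(\lambda_s=\lambda)=f^\lambda d_\lambda/m^s$, where $f^\lambda$ counts standard tableaux of shape $\lambda$. By Schensted's theorem \cite{schensted}, the sum of $f^\lambda d_\lambda$ over partitions of $s$ with at most $r$ rows counts the words of length $s$ in $m$ letters with no strictly decreasing subsequence of length $r+1$. Hence
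\[\mathbf E[\tau]=T(r+1,m)\le(r+1)^2\]
by Lemma \ref{lem:wait}. Induction on $s$ using \eqref{eqn:drift} gives
\[\Pr(\tau\le s)\le\mathbf E\bigl[\delta(\lambda_{\min(s,\tau)})\bigr]\le\delta\,\mathbf E[\min(s,\tau)].\]
Letting $s\to\infty$, we obtain $1\le\delta(r+1)^2$.
\end{proof}

\subsection{Lower bounds for periods}

We use two known results. The first compares the period rings.

\begin{prop}[{\cite[\S2.6]{shah}}]\label{prop:compare}
Fix a thickened point $\R\to\R'$. For $B\in\{B_k,\bdr^+,\bdr\}$, the groups $H^i(G_K,B\otimes_K(\M\otimes_\R\R'))$ with $i=0,1$ have a common dimension $d(B)$, and $d(\bdr)\ge d(\bdr^+)\ge d(B_k)$.
\end{prop}

The second is the nonnegativity of the first partial Euler characteristic.

\begin{prop}[{Serre \cite[Chapters IV and V]{serre}; see also \cite{lichtenbaum}}]\label{prop:serre}
Let $\mathcal O$ be a regular local ring containing a field. If $C$ is a finite $\mathcal O$-module and $N$ has finite length, then $\sum_{i\ge1}(-1)^{i-1}\operatorname{length}\Tor_i^{\mathcal O}(C,N)\ge0$.
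\end{prop}

\begin{proof}[Proof of the inequalities in Main Theorem \ref{thm:thick}]
By Proposition \ref{prop:compare}, it suffices to bound either $H^0_k(\R')$ or $H^1_k(\R')$. The space $H^1_k(\R)\otimes_\R E=H^1_k(E)$ has dimension $m=n+r$, so \eqref{eqn:star} forces $r\ge0$.

Let $R$ be a local factor of $\R'_L$. Over its residue field, $\nabla$ has corank $m$. Row and column operations over $R$ therefore turn $\nabla$ into the direct sum of an identity matrix and a square matrix $A_R$ of size $m$ with entries in the maximal ideal. By \eqref{eqn:star}, $I_{r+1}(A_R)=0$. Proposition \ref{prop:matrix} gives
\[\dim_KH^0_k(\R')=\sum_R\kappa(A_R,R)\dim_LR,\qquad\dim_K\R'=\sum_R\dim_LR.\]
Parts (b) and (d) now follow from Theorems \ref{thm:rankone} and \ref{thm:anyrank}. Part (d) includes the case $r=0$ of (a).

In case (c), each $R$ is \'etale over $\R'$, so its maximal ideal has a generator $\epsilon$. Let $b$ be the length of $R$. Then $A_R$ is equivalent to a diagonal matrix with entries $\epsilon^{e_1},\dots,\epsilon^{e_m}$, where $e_1\le\dots\le e_m\le b$. The vanishing of $I_{r+1}(A_R)$ gives $e_1+\dots+e_{r+1}\ge b$. So the kernel has length $\sum e_j\ge mb/(r+1)$.

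Finally, suppose that $\R\to\R'$ factors through a regular local ring $\mathcal O$. By \eqref{eqn:star}, the module $C=H^1_k(\R)\otimes_\R\mathcal O$ has rank at least $n$. A finite free resolution of $C$ shows that
\[\sum_{i\ge0}(-1)^i\dim_K\Tor_i^{\mathcal O}(C,\R')=\operatorname{rank}(C)\dim_K\R'.\]
By Proposition \ref{prop:serre}, the term $i=0$ is at least the whole sum. That term is $\dim_KH^1_k(\R')$, which proves (a).
\end{proof}

\subsection{Optimality}

We first realize every determinantal matrix in a family.

\begin{prop}\label{prop:realize}
Let $n\ge1$, $r\ge0$, and $m=n+r$. There is a family over a reduced affinoid algebra $\R$ that satisfies \eqref{eqn:factor} and {\normalfont (i)--(iii)} with $k=1$ and has the following property. Let $\R'$ be a local $K$-algebra of finite dimension, and let $A$ be a square matrix of size $m$ over its maximal ideal with $I_{r+1}(A)=0$. Then there is a thickened point $\R\to\R'$ of jump $r$ at which all the groups in \eqref{eqn:bound} have dimension $\kappa(A,\R')\dim_K\R'$.
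\end{prop}

\begin{proof}
Let $X$ be a square matrix of $m^2$ variables and put $\R=K\langle X\rangle/I_{r+1}(X)$. Let $g\in G_K$ act on $\M=\R^m$ by $\exp(\log\chi(g)\cdot X)$. This converges because $\log\chi(g)\in2p\Z_p$. The Sen operator is $X$. Thus $P(T)=T^nQ(T)$, where $\pm Q(0)$ is the sum of the principal minors of size $r$.

The ring $K[X]/I_{r+1}(X)$ is a domain \cite[Theorem 2.11]{bv} in which $Q(0)\ne0$. The completed local rings of $\R$ at maximal ideals are completed local rings of this excellent domain. So $\R$ is reduced, and $Q(0)$ is not a zero divisor in it. Since $\R$ is Jacobson, it embeds in the product of its residue fields at the maximal ideals not containing $Q(0)$. At these points $X$ has rank exactly $r$. They therefore satisfy (i)--(iii).

The entries of $A$ are nilpotent, so $X\mapsto A$ defines a thickened point. Its closed point carries the trivial representation, so its jump is $r$. For $j\ne0$ the matrix $A+j$ is invertible, and hence $\Cp(j)\otimes_K(\M\otimes_\R\R')$ has no cohomology in degrees $0$ and $1$. By \eqref{eqn:six} and the vanishing for $j<0$, the periods for $\bdr$, $\bdr^+$, and $B_1$ agree. They have dimension $\dim_K\ker A$ by Proposition \ref{prop:matrix}. Proposition \ref{prop:compare} handles $i=1$.
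\end{proof}

\begin{proof}[Proof of the remaining assertions of Main Theorem \ref{thm:thick}]
Apply Proposition \ref{prop:realize} to the scalar matrix $\epsilon$ over $K[\epsilon]/\epsilon^{r+1}$. It has $\kappa=(n+r)/(r+1)$. So (c) is optimal, and so is (a) on taking $r=0$.

For (b), put $m=n+1$. Let $N$ be the space of forms of degree $q$ over $K$ in $x_1,\dots,x_m,y_1,\dots,y_m$, and consider the operators
\[a_{vu}=x_u\frac{\partial}{\partial y_v}\in\End_K(N).\]
They are nilpotent and commute, so they generate a local algebra $R$. The matrix $A=(a_{vu})$ has $I_2(A)=0$. It sends $(z_u)_u\in N^m$ to the gradient of $\sum_ux_uz_u$ in the variables $y$. Its image is thus isomorphic to the span of the monomials of degree $q+1$ that involve at least one $x$ and at least one $y$.

For $m=2$ and $q=4$, we have $\dim N=35$, and the image has dimension $56-6-6=44$. So $\kappa(A,N)=26/35$. For $m\ge3$ and $q=2$, we have $\dim N=m(2m+1)$, and the image has dimension $m^2(m+1)$. So $\kappa(A,N)=m^2/(2m+1)$. Now let $\R'=R\oplus N^s$, with $N^s$ an ideal of square zero. Then $\kappa(A,\R')\to\kappa(A,N)$ as $s\to\infty$. By Proposition \ref{prop:realize}, (b) is optimal.

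The constant in (b) is less than $n$, so we may fix such an $\R'$ with $\kappa(A,\R')<n$. For $r\ge1$, let $A'$ be the direct sum of $A$ and the scalar matrix $\epsilon$ of size $r-1$, over the ring $\R''=\R'[\epsilon]/\epsilon^b$. Then $I_{r+1}(A')=0$ and $\kappa(A',\R'')=\kappa(A,\R')+(r-1)/b$. This is less than $n$ for large $b$, so \eqref{eqn:expected} fails.
\end{proof}

\begin{remark}
These examples are all defined over $\Qp$, so they also apply in the formulation with tensor products over $\Qp$. For $n=r=1$ the base is the quadric cone $\det X=0$. Regularity in Main Theorem \ref{thm:thick}.(a) therefore cannot be weakened to normality, even for hypersurfaces.
\end{remark}

\section{Unbounded periods}

We prove Main Theorem \ref{thm:unbounded} by examining the obstruction to lifting a period from $B_\ell$ to $B_{\ell+1}$.

\subsection{A criterion for interpolation}

\begin{proof}[Proof of the criterion in Main Theorem \ref{thm:unbounded}]
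Let $\ell\ge k$. By \eqref{eqn:six}, $H^1_\ell(\R)$ surjects onto $H^1_k(\R)$. So \eqref{eqn:star}, and with it parts (a)--(c) of Main Theorem \ref{thm:interp}, hold with $\ell$ in place of $k$. Thus $D_\ell=H^0_\ell(\R)$ has rank $n$. It is finite and torsion-free, being a submodule of $\R_L^{d\ell}$.

For $j\notin\{0,\dots,k-1\}$, the determinant of $\phi+j$ is a nonzero integer times $Q(-j)$. Hence $H^0(G_K,\Cp(j)\ho_K\M)=0$. It follows that
\[D_k\supseteq D_{k+1}\supseteq\cdots\quad\text{and}\quad\ddr(\M)=\bigcap_{\ell\ge k}D_\ell.\]
This proves the first assertion. It also shows that (b) implies (a), and that (b) holds exactly when the chain is eventually constant.

Fix $\ell\ge k$ and put $C=H^1(G_K,\Cp(\ell)\ho_K\M)$. By \eqref{eqn:six} we have an exact sequence
\begin{equation}\label{eqn:obstruction}
0\to D_\ell/D_{\ell+1}\to C\to H^1_{\ell+1}(\R)\to H^1_\ell(\R)\to0.
\end{equation}
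The adjugate of $\phi+\ell$ embeds $L\otimes_KC=\coker(\phi+\ell)$ in $(\R_L/(Q(-\ell)))^d$. Multiplication by $Q_\ell$ embeds $\R/(Q(-\ell))$ in the reduced ring $\R/(Q_{\ell+1})$. So every associated prime of $C$, and hence of $D_\ell/D_{\ell+1}$, belongs to the set $\Sigma_\ell$ of primes minimal over $Q(-\ell)$.

Let $\fp\in\Sigma_\ell$. It has height one, and by reducedness $\R_\fp$ is a discrete valuation ring with uniformizer $Q_{\ell+1}$. Thus $Q(-\ell)$ is a uniformizer and $Q_\ell$ is a unit. In particular, the sets $\Sigma_\ell$ are disjoint. Moreover $C_\fp$ has length one, and $H^1_\ell(\R)_\fp$ is free of rank $n$. By \eqref{eqn:obstruction},
\[H^1_{\ell+1}(\R)_\fp\cong\begin{cases}\R_\fp^n\oplus\R_\fp/\fp\R_\fp&\text{if }(D_\ell/D_{\ell+1})_\fp=0,\\\R_\fp^n&\text{otherwise.}\end{cases}\]
Therefore $D_\ell=D_{\ell+1}$ if and only if every $\fp\in\Sigma_\ell$ contains $\Fitt_nH^1_{\ell+1}(\R)$. Since $\R$ is Jacobson, this is equivalent to the same containment for all maximal ideals containing $Q(-\ell)$. By base change for $H^1_{\ell+1}$ and Proposition \ref{prop:compare}, that is the condition in (c). So (b) and (c) are equivalent.

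Finally assume (a), and choose $f\ne0$ in $\R$ with $fD_k\subseteq\ddr(\M)$. Then $f$ kills every $D_\ell/D_{\ell+1}$. Whenever this quotient is nonzero, $f$ lies in a member of $\Sigma_\ell$. Only finitely many primes of height one contain $f$, and the $\Sigma_\ell$ are disjoint. This gives (b).
\end{proof}

\subsection{A family with no unbounded periods}

\begin{proof}[Proof of the last assertion of Main Theorem \ref{thm:unbounded}]
Let $K=\Qp$ and $\R=\Qp\langle w\rangle$, and consider the character $\eta=\exp(w\log\chi)$. Its specialization $\eta_j$ at $w=j\in\Z$ agrees with $\chi^j$ over $\Qp(\mu_{2p})$. The cohomology of $\R(\eta)$ is computed by a perfect complex that commutes with specialization \cite[\S1]{pottharst}. By Tate's Euler characteristic formula, the finite module $H^1(G_K,\R(\eta))$ has positive rank. Choose a class that is not torsion, and let
\[0\to\R(\eta)\to\M\to\R\to0\]
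be the corresponding extension. Then $P(T)=T(T-w)$. The hypotheses of the theorem hold with $n=k=1$ and $Q(T)=T-w$.

Over any finite extension of $\Qp$, every extension of $\Qp$ by $\Qp(j)$ is de Rham if $j\ge1$, and only the split one is de Rham if $j\le-1$ \cite[Example 3.9]{bk}. So $\M$ is de Rham at the Zariski dense set of positive integers. For all but finitely many $\ell$, our class is nonzero in $H^1(G_K,\R(\eta))/(w+\ell)$, which injects into $H^1(G_K,\Qp(\eta_{-\ell}))$. For such $\ell\ge1$ the fiber at $w=-\ell$ is not de Rham. Its space $H^0_{\ell+1}$ then has dimension at most one, by Proposition \ref{prop:compare}. Thus (c) fails, and the torsion-free module $\ddr(\M)$ has rank zero.
\end{proof}

\begin{remark}\label{remark:flat}
In this example, let $\R'$ be the algebra of the affinoid subdomain $|w^p-w|=1$. Every $w-j$ with $j\in\Z$ is a unit in $\R'$. So condition (c) holds vacuously over $\R'$, and $\ddr(\M\otimes_\R\R')$ has rank one, while $\ddr(\M)=0$. Flat base change for $\ddr$, as formulated in the introduction of the arXiv version of \cite{bell}, therefore needs an additional hypothesis. For bounded periods it does hold, by Proposition \ref{prop:matrix}.
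\end{remark}

\begin{thebibliography}{99}

\bibitem{bch}
Jo\"el Bella\"iche and Ga\"etan Chenevier.
Families of Galois representations and Selmer groups.
{\em Ast\'erisque}, 324, 2009.

\bibitem{bell}
Rebecca Bellovin.
$p$-adic Hodge theory in rigid analytic families.
{\em Algebra Number Theory}, 9(2):371--433, 2015. arXiv:1306.5685.

\bibitem{bc}
Laurent Berger and Pierre Colmez.
Familles de repr\'esentations de de Rham et monodromie $p$-adique.
{\em Ast\'erisque}, 319:303--337, 2008.

\bibitem{bk}
Spencer Bloch and Kazuya Kato.
$L$-functions and Tamagawa numbers of motives.
In {\em The Grothendieck Festschrift, Vol.\ I}, pages 333--400. Birkh\"auser, 1990.

\bibitem{bv}
Winfried Bruns and Udo Vetter.
{\em Determinantal rings}, volume 1327 of {\em Lecture Notes in Mathematics}. Springer, 1988.

\bibitem{dhm}
Sankar P. Dutta, Melvin Hochster, and Jack E. McLaughlin.
Modules of finite projective dimension with negative intersection multiplicities.
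{\em Invent. Math.}, 79:253--291, 1985.

\bibitem{fontaine}
Jean-Marc Fontaine.
Arithm\'etique des repr\'esentations galoisiennes $p$-adiques.
{\em Ast\'erisque}, 295:1--115, 2004.

\bibitem{kisin}
Mark Kisin.
Overconvergent modular forms and the Fontaine-Mazur conjecture.
{\em Invent. Math.}, 153(2):373--454, 2003.

\bibitem{lichtenbaum}
Stephen Lichtenbaum.
On the vanishing of Tor in regular local rings.
{\em Illinois J. Math.}, 10:220--226, 1966.

\bibitem{macaulay}
Francis S. Macaulay.
Some properties of enumeration in the theory of modular systems.
{\em Proc. London Math. Soc. (2)}, 26:531--555, 1927.

\bibitem{pottharst}
Jonathan Pottharst.
Analytic families of finite-slope Selmer groups.
{\em Algebra Number Theory}, 7(7):1571--1612, 2013.

\bibitem{schensted}
Craige Schensted.
Longest increasing and decreasing subsequences.
{\em Canad. J. Math.}, 13:179--191, 1961.

\bibitem{sen}
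Shankar Sen.
The analytic variation of $p$-adic Hodge structure.
{\em Ann. of Math. (2)}, 127(3):647--661, 1988.

\bibitem{sen2}
Shankar Sen.
An infinite-dimensional Hodge-Tate theory.
{\em Bull. Soc. Math. France}, 121(1):13--34, 1993.

\bibitem{serre}
Jean-Pierre Serre.
{\em Local algebra}. Springer Monographs in Mathematics. Springer, 2000.

\bibitem{shah}
Shrenik Shah.
Interpolating Hodge-Tate and de Rham periods.
arXiv:1305.2872.

\end{thebibliography}

\end{document}
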